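\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\setlist{nosep,leftmargin=*}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IC}{\mathrm{IC}}
\newcommand{\GapMAJ}{\mathsf{GapMAJ}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\PB}{\Phi_{\rm B}}
\newcommand{\PO}{\Phi_{\rm obs}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Optimal Round-Preserving Direct Sums for Information Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
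\maketitle

\begin{abstract}
A variance direct sum turns a protocol that estimates a sum of $n$ independent observables into a protocol for one of them. Wang proved a round-preserving version with information loss $O(m\log(2+\sigma^2/\Delta))$, where $m$ is the number of terminal answers and $\Delta$ is the excess variance. We remove every restriction on the answer and determine the loss exactly. It is $\frac12\log_2^+((\sigma^2-\eps)/\Delta)$, where $\sigma^2$ is the variance per coordinate and $\eps$ is the original mean-square error per coordinate.

The proof shows that estimation by additive shares has a direct sum with no loss at all. The same Markov structure gives a round-preserving Gap-Majority lemma for every error probability below $1/2$, with constant information loss and an error tradeoff that is tight up to constant factors. It also shows that exact majority costs $\Omega(n)$ times the information complexity of one instance at error $1/n$, up to a constant loss per instance. This answers a question of Sawettamalya.
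\end{abstract}

\section{Introduction}
Alice and Bob hold independent input pairs $(X_i,Y_i)$, and Bob wants to estimate $S=\sum_{i=1}^n g_i(X_i,Y_i)$. If they treat each term separately, both the information costs and the variances add. A variance direct sum says that little can be gained by doing otherwise. Its main application is the composition $\GapMAJ_n\circ f^n$, in which every term is a sign $f(X_i,Y_i)$ and Bob must find $\sgn S$ under the promise $|S|\ge0.01\sqrt n$.

Some gain is possible. When the terms depend only on Alice's input, she can send their total for much less than the cost of sending each one. A direct sum must therefore allow an additive loss. We determine this loss, for reductions that keep the number of messages fixed, and show that extra messages would not reduce it.

\subsection{Prior work and the terminal answer}
The chain rule for information cost underlies the direct sums of~\cite{BBCR13,Bra15}. Sawettamalya and Yu~\cite{SY26} proved a variance direct sum for sign-valued observables and derived a Gap-Majority lemma from it. If Bob has $m$ possible answers and the variance may increase by $\Delta$, their round-preserving reduction loses $O(m\log(n/\Delta))$ bits. Wang~\cite{Wan26} improved this to $O(m\log(2+\sigma^2/\Delta))$ for square-integrable observables of average variance $\sigma^2$. Wang also replaced $m$ by a likelihood rank, and proved a weaker extraction for unrestricted answers under a fourth-moment assumption. In concurrent work, Sawettamalya~\cite{Saw26a} obtained loss $O(1/\Delta)$ for binary answers. All three reductions send one number for each possible answer. All three Gap-Majority lemmas turn success probability $0.99$ into $0.501$.

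For other outer functions, Sherstov~\cite{She26} proved optimal XOR lemmas, using protocols whose output is split between the players. Sawettamalya~\cite{Saw26b} proved a composition theorem for symmetric functions with constant worst-case error, and asked whether exact majority forces a polynomially small error on a single instance. The query analogue is a theorem of G\"o\"os and Maystre~\cite{GM21}.

\subsection{Main results}
Let the pairs $(X_i,Y_i)\sim\mu_i$ be independent and let each $g_i$ be square integrable. A protocol $\pi$ has public randomness $R$ and a transcript $M$ of $r$ messages, the last from Alice. Bob then computes an answer $A$. As in~\cite{SY26,Wan26}, put
\begin{gather*}
\IC(\pi)=I(M:X\mid Y,R)+I(M:Y\mid X,R),\\
\PO(\pi;Z)=\E\Var(Z\mid M,R,A),\qquad
\PB(\pi;Z)=\E\Var(Z\mid M,R,A,Y),
\end{gather*}
and $\sigma^2=\frac1n\sum_i\Var(g_i)$. We write $\log$ for $\log_2$ and $\log^+$ for its positive part.

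\begin{theorem}\label{thm:main}
Let $\pi$ be an $r$-message protocol with an arbitrary terminal answer, and let $\eps=\PB(\pi;S)/n$. For every $t\ge0$ there are $r$-message single-coordinate protocols $\eta_1,\ldots,\eta_n$ with
\[
\frac1n\sum_{k=1}^n\IC_{\mu_k}(\eta_k)\le\frac{\IC(\pi)}n+t,
\qquad
\frac1n\sum_{k=1}^n\PB(\eta_k;g_k)\le\eps+4^{-t}(\sigma^2-\eps).
\]
In particular, average variance $\eps+\Delta$ is attained with loss $\frac12\log^+\frac{\sigma^2-\eps}{\Delta}$.
\end{theorem}

Since $\PB\le\PO$, this implies the main theorem of~\cite{Wan26} and its rank version, without the factor for the alphabet or the rank. The tradeoff cannot be improved at any value of $(\sigma^2,\eps,t)$.

\begin{theorem}\label{thm:sharp}
Let $0\le\eps<\sigma^2$, $t\ge0$ and $\delta>0$. There is an observable $g$ of variance $\sigma^2$ with the following properties.
\begin{enumerate}[label=(\roman*)]
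\item For $n$ independent copies, a one-message protocol with a constant answer has $\IC(\pi)=O(\log n)$ and $\PO(\pi;S)\le n\eps+1$.
\item Every single-copy protocol with $\IC(\eta)\le t$, whatever its number of messages, has $\PB(\eta;g)\ge\eps+4^{-t}(\sigma^2-\eps)-\delta$.
\end{enumerate}
Moreover, for every $t$ there are a sign-valued $g$ and an $\eps$ for which (i) holds and (ii) holds with the bound $\eps+4^{-t}/5$.
\end{theorem}

Thus a loss of $\frac12\log(1/\Delta)-O(1)$ is needed even for Boolean functions.

For Gap-Majority we measure the error conditionally on the promise, so that guessing has error $1/2$. Below, $c$ and $C$ are positive absolute constants, and $1/\log(1/0)=0$.

\begin{theorem}\label{thm:gap}
Let $f$ be sign-valued with $\E_\mu f=0$. Suppose an $r$-message protocol $\pi$ computes $\GapMAJ_n\circ f^n$ under $\mu^n$ with error at most $\theta=(1-\gamma)/2$, where $0<\gamma\le1$. Then an $r$-message protocol $\eta$ has $\IC_\mu(\eta)\le\IC(\pi)/n+6$ and
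\[
\Pr[\eta\ne f]\le\min\left\{\frac12-c\Bigl(\gamma^2+\frac\gamma{\sqrt n}\Bigr),\
C\Bigl(\frac1{\log(1/\theta)}+\frac1{\sqrt n}\Bigr)\right\}.
\]
For all $n$ above an absolute constant and all $\theta$, both bounds are optimal apart from the values of $c$ and $C$, even if $6$ is replaced by any larger constant.
\end{theorem}

We do not determine the best $c$ and $C$. The first bound extends to every symmetric outer function (Theorem~\ref{thm:sym}).

Our last result concerns worst-case error and an unrestricted number of messages. For a possibly partial sign-valued function $f$ on finite sets, let $\IC_\eps(f)$ be the infimum of $\sup_\mu\IC_\mu(\eta)$ over protocols $\eta$ that err with probability at most $\eps$ on each input.

\begin{theorem}\label{thm:maj}
For every such $f$ and every odd $n$,
\[
\IC_{1/3}(\MAJ_n\circ f^n)\ge cn\bigl(\IC_{1/n}(f)-C\bigr).
\]
\end{theorem}

This settles the information version of Open Question~2 in~\cite{Saw26b}, which asked for error $n^{-0.01}$. Error of order $1/n$ is what the union-bound protocol uses.

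\subsection{Proof overview}
In the usual embedding of one instance into coordinate $k$, Alice's view is the same random variable as Bob's view in the embedding for coordinate $k+1$. Let $h_k$ be the conditional mean of $g_{k+1}+\cdots+g_n$ given this view. The rectangle property implies that $g_k+h_k-h_{k-1}$ is the $k$th increment of a Doob martingale for $S$. Hence $g_k$ is approximated by $h_{k-1}-h_k$, where Bob knows the first term and Alice the second, and the mean-square errors sum to exactly $\PB(\pi;S)$. No auxiliary message has been sent so far, and $h_k$ does not depend on Bob's answer. Alice finishes by sending $h_k$ once, with Gaussian noise.

This is a martingale--coboundary decomposition in the sense of Gordin~\cite{Gor69}. A Doob martingale of the sum already appears in~\cite{Saw26a}, and a related telescope in~\cite{Wan26}; in both it bounds the entropy of answer-dependent messages. The noisy message is the Gaussian test channel of source coding with side information~\cite{WZ76}.

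The majority theorems need more than conditional means. For instance, the answer that equals $\sgn S$ when $|S|\le\sqrt{2n\ln2}$, and $-\sgn S$ otherwise, is right with probability about $0.76$ but is asymptotically uncorrelated with $S$. We use Stein's method when the advantage is small, conditional quantiles when the error is small, and conditional modes for exact majority.

\section{Preliminaries}\label{sec:prelim}
Inputs, messages and answers take values in standard Borel spaces, and both players have private coins. A player's \emph{view} consists of that player's input, the public randomness and the transcript. We write $\|\cdot\|$ for the $L_2$ norm and $S_{<k},S_{\le k},S_{>k}$ for partial sums. For $0\le k\le n$ put
\[
W_k=(M,R,X_{\le k},Y_{>k}),\qquad \F_k=\sigma(M,R,A,Y,X_{\le k}).
\]
The $\F_k$ form a filtration. The rectangle property (see~\cite{Yu22,SY26}) takes the following form.

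\begin{lemma}\label{lem:markov}
Given $W_k$, the variable $X_{>k}$ is independent of $\F_k$. In particular, the conditional law of $S_{>k}$ given $\F_k$ is a function of $W_k$.
\end{lemma}

The embedded protocol $\pi_k$ of~\cite{BBCR13} has real input $(X_k,Y_k)$. The variables $X_{<k}$ and $Y_{>k}$ are sampled publicly. Alice completes $X$ and Bob completes $Y$ privately, from the conditional laws given the public samples, and they run $\pi$. Alice's view is then $W_k$ and Bob's is $W_{k-1}$. Counting his private samples and coins, Bob knows every variable generating $\F_{k-1}$.

For sign-valued observables we write $z_i=g_i(X_i,Y_i)$. We let $\pi_k^*$ be the same embedding with $S_{<k}$ added to the public samples. Sampling function values publicly is an idea of Sawettamalya~\cite{Saw26b}, whose computation gives part (b) below.

\begin{lemma}\label{lem:embed}
\leavevmode
\begin{enumerate}[label=(\alph*)]
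\item $\sum_k\IC(\pi_k)\le\IC(\pi)$, and for signs $\sum_k\IC(\pi_k^*)\le\IC(\pi)+2n$.
\item For signs, assume only that $(X_k,Y_k)$ is independent of the other pairs, and that $Y_{<k}$ and $X_{>k}$ are independent given $(X_{<k},Y_{>k},S_{<k})$. Then $\IC(\pi_k^*)\le2+\E\,\iota_k(z)$, where
\[
\iota_k(\zeta)=I(M:X_k\mid R,X_{<k},Y,z=\zeta)+I(M:Y_k\mid R,X,Y_{>k},z=\zeta).
\]
The sum $\sum_k\iota_k(\zeta)$ is the information cost of $\pi$ on inputs conditioned on $z=\zeta$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in the appendix. Now consider any protocol that ends with a message from Alice, and let $V$ be Bob's view. Suppose Alice appends to that message a variable $T$ generated from her view and fresh coins. The number of messages is unchanged, and the information cost increases by $I(T:X\mid V)$. For discrete $T$ this is at most $H(T)$.

\begin{lemma}\label{lem:gauss}
Let $a$ be a square-integrable function of Alice's view with $\tilde a=a-\E[a\mid V]\ne0$, and let $t>0$. Let $\omega$ be an independent centered Gaussian of variance $\|\tilde a\|^2/(4^t-1)$. Appending $T=a+\omega$ costs at most $t$ bits and lets Bob compute $\tilde a+\omega$, where
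\[
\|\tilde a+\omega\|^2=\frac{\|\tilde a\|^2}{1-4^{-t}}.
\]
For several such messages with independent noises, the cost bounds add.
\end{lemma}
\begin{proof}
Write $\mathsf h$ for differential entropy. Then
\[
I(T:X\mid V)=\mathsf h(\tilde a+\omega\mid V)-\mathsf h(\omega)
\le\frac12\log\frac{\|\tilde a+\omega\|^2}{\|\omega\|^2}=t,
\]
because conditioning does not increase entropy and Gaussians maximize it for a given variance. Conditioning on earlier noisy messages preserves the bound.
\end{proof}

When $\tilde a=0$, Alice sends nothing. These are the only real-valued messages we add. Rounding them to a fine finite grid does not increase the information cost. By martingale convergence, it changes Bob's variance by an arbitrarily small amount.

\section{Proof of the direct-sum theorem}\label{sec:proof}

\subsection{Additive shares}
A protocol \emph{has shares for $Z$ with error $e$} if there are square-integrable functions $a$ of Alice's view and $b$ of Bob's view such that $\|Z-a-b\|^2\le e$. The shares are not communicated. They are a real-valued counterpart of the split outputs used in~\cite{She26}.

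\begin{lemma}\label{lem:shares}
If $\pi$ has shares for $S$ with error $e$, then each $\pi_k$ has shares for $g_k$ with some error $e_k$, where $\sum_ke_k\le e$.
\end{lemma}
\begin{proof}
Let $a=a(W_n)$ and $b=b(W_0)$ be the shares, and put $h_k=\E[S_{>k}-a\mid W_k]$. The variable $S_{>k}-a$ is a function of $(W_k,X_{>k})$, and $S_{\le k}$ is $\F_k$-measurable. Lemma~\ref{lem:markov} therefore gives
\[
\E[S-a\mid\F_k]=S_{\le k}+h_k.
\]
This martingale ends at $S-a$ and has increments $g_k+h_k-h_{k-1}$. The increments are orthogonal and $b$ is $\F_0$-measurable, so
\[
\sum_{k=1}^n\|g_k+h_k-h_{k-1}\|^2=\E\Var(S-a\mid\F_0)\le\|S-a-b\|^2\le e.
\]
In $\pi_k$, Alice takes the share $-h_k$ and Bob takes $h_{k-1}$.
\end{proof}

\subsection{From shares to an estimate}

\begin{lemma}\label{lem:convert}
Suppose $\eta$ has shares for $Z$ with error $e$. For every $t\ge0$ there is a protocol $\eta'$ with the same number of messages such that
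\[
\IC(\eta')\le\IC(\eta)+t,\qquad \PB(\eta';Z)\le(1-4^{-t})e+4^{-t}\Var(Z).
\]
\end{lemma}
\begin{proof}
The map $U\mapsto\tilde U=U-\E[U\mid V]$ is a contraction that annihilates Bob's share. Hence $\|\tilde Z-\tilde a\|^2\le e$. Also $\PB(\eta;Z)\le\|\tilde Z\|^2\le\Var(Z)$. If $t=0$ or $\tilde a=0$, take $\eta'=\eta$.

Otherwise let $\kappa=\E[\tilde Z\tilde a]^2/\|\tilde a\|^2$. The squared distance from $\tilde Z$ to the line spanned by $\tilde a$ is $\|\tilde Z\|^2-\kappa$, so $\kappa\ge\|\tilde Z\|^2-e$. Append the message of Lemma~\ref{lem:gauss}. Bob estimates $Z$ by $\E[Z\mid V]$ plus the best multiple of $\tilde a+\omega$. Since $\E[\tilde Z\omega]=0$, his mean-square error is
\[
\|\tilde Z\|^2-(1-4^{-t})\kappa\le4^{-t}\|\tilde Z\|^2+(1-4^{-t})e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:markov}, $\E[S\mid\F_0]=\E[S\mid W_0]$. Thus $a=0$ and $b=\E[S\mid W_0]$ are shares with error $n\eps$. Apply Lemma~\ref{lem:shares}, and then apply Lemma~\ref{lem:convert} to each $\pi_k$. The average variance is at most $(1-4^{-t})\eps+4^{-t}\sigma^2$. Lemma~\ref{lem:embed}(a) gives the information bound.
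\end{proof}

\section{Consequences}\label{sec:consequences}
In this section the coordinates are independent copies of one observable $g$.

\subsection{Arbitrary terminal outputs}
Suppose $\PB(\pi;S)\le(1-\gamma)n\sigma^2$. Theorem~\ref{thm:main} with $t=1$ and a public uniform coordinate gives a protocol with
\[
\PB(\eta;g)\le(1-3\gamma/4)\sigma^2,\qquad\IC(\eta)\le\IC(\pi)/n+1.
\]
The corresponding result of~\cite[Section~6]{Wan26} assumes a fourth moment and loses $O_g(\log^2(2+1/\gamma))$ bits.

\subsection{The amortized cost of estimating a sum}
Let $\IC_r^+(Z;e)$ be the infimum of the information cost of $r$-message protocols that have shares for $Z$ with error $e$. Let $\IC_r^{\rm B}(Z;e)$ be the same infimum under the condition $\PB\le e$.

\begin{corollary}
For all $n$, $r$ and $\eps>0$ we have $\IC_r^+(S;n\eps)=n\,\IC_r^+(g;\eps)$ and
\[
n\,\IC_r^+(g;\eps)\le\IC_r^{\rm B}(S;n\eps)\le n\,\IC_r^+(g;\eps)+\tfrac12\log n+O_{g,\eps}(1).
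\]
\end{corollary}
\begin{proof}
The lower bounds follow from Lemmas~\ref{lem:shares} and~\ref{lem:embed}(a) with a public uniform coordinate. Conversely, shift one share of a single-copy protocol so that the residual has mean zero, and run $n$ independent copies in parallel. Costs and errors add, which proves the equality.

Put $\psi(\eps)=\IC_r^+(g;\eps)$. This is finite for $\eps>0$, because Alice can send the cell of her input in a sufficiently fine finite partition. It is convex, because protocols can be mixed with public coins. For $\Delta=\eps/(2n)$, convexity gives $n\psi(\eps-\Delta)\le n\psi(\eps)+\psi(\eps/2)$. Now apply Lemma~\ref{lem:convert} once, with $4^t=1+\sigma^2/\Delta$, to shares for $S$ with error $n(\eps-\Delta)$.
\end{proof}

\section{Optimality of the loss}\label{sec:sharp}
Let $\IP_K(x,(y,y_0))=(-1)^{x\cdot y+y_0}$, where $x,y\in\{0,1\}^K$ and $y_0\in\{0,1\}$ are independent and uniform. Bob's extra bit $y_0$ makes the function balanced. Cai and Zhu~\cite{CZ26} give a sharper form of the next bound; the version here has a short proof.

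\begin{lemma}\label{lem:ip}
For $K\ge2$, any protocol $\eta$ with any number of messages, and any answer $B\in[-1,1]$ of Bob,
\[
\E[B\cdot\IP_K]\le\frac{\IC(\eta)+4}{K-\sqrt K}+(K+1)2^{-\sqrt K/2}.
\]
\end{lemma}
\begin{proof}
We may replace $B$ by $\E[B\mid M,R,Y]$. Given $(M,R)$, the inputs are independent, with densities $p$ and $q$ relative to the uniform laws. Hence $\IC(\eta)=\E\log p(X)+\E\log q(Y)$. Put $i=\lceil\log^+p(X)\rceil$ and $j=\lceil\log^+q(Y)\rceil$. Since $x\log(1/x)\le1$, we have $\E(i+j)\le\IC(\eta)+4$. By Markov's inequality, the event $i+j>K-\sqrt K$ contributes at most the first term.

Given $(M,R)$, split the complementary event into at most $K+1$ rectangles according to $i$. On each one, the restricted densities satisfy $\|p'\|^2\|q'\|^2\le\|p'\|_\infty\|q'\|_\infty\le2^{K-\sqrt K}$, with norms taken under the uniform laws. Under those laws, orthogonality of characters gives $|\E[u(X)v(Y)\IP_K]|\le2^{-K/2}\|u\|\|v\|$. Each rectangle therefore contributes at most $2^{-\sqrt K/2}$.
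\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Give Alice a real variable $G$. Independently, give the players $J$ instances of $\IP_K$, with values $H=(H_1,\ldots,H_J)$. Consider
\[
g=\bar g(G)+\psi(G,H),\qquad\psi\text{ bounded},\quad\E[\psi\mid G]=0,\quad\E\psi^2=\eps.
\]
For $n$ copies, Alice sends $\lfloor\sum_i\bar g(G_i)\rfloor$. This integer has variance $O(n)$, and hence entropy $O(\log n)$. It differs from $S$ by at most $n\eps+1$ in mean square, which proves (i).

Let $\IC(\eta)\le t$ and let $V$ be Bob's view. Sampling $G$ and all instances other than the $j$th publicly gives a protocol for $H_j$, of cost at most $t$ by the chain rule. Lemma~\ref{lem:ip} then shows that every nonempty product $\chi$ of the $H_j$ has $\E|\E[\chi\mid V,G]|=o(1)$ as $K\to\infty$, uniformly in $\eta$. Expanding the bounded function $\psi$ in these products gives $\|\E[\psi\mid V,G]\|=o(1)$. By total variance,
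\[
\PB(\eta;g)=\E\Var(g\mid V,G)+\E\Var\bigl(\E[g\mid V,G]\bigm|V\bigr)
\ge\eps+\E\Var(\bar g(G)\mid V)-o(1).
\]
Moreover $I(G:V)\le t$, so the Gaussian entropy bound and Jensen's inequality give
\[
\E\Var(G\mid V)\ge\frac{4^{\mathsf h(G)-t}}{2\pi e}.
\]
Taking $G\sim N(0,\sigma^2-\eps)$, $g=G+\sqrt\eps H_1$ and $K$ large proves (ii).

For the sign-valued example, let $G$ be uniform on $[-1,1]$ and put $g=\sgn(G-\sum_j2^{-j}H_j)$. Then $\bar g(G)=\E[g\mid G]$ is within $2^{-J}$ of $G$, and $4^{\mathsf h(G)}/(2\pi e)=2/(\pi e)>1/5$. Take $J$ large and then $K$ large.
\end{proof}

\section{Gap-Majority at every error rate}\label{sec:gap}
In this section the $z_i=f(X_i,Y_i)$ are independent uniform signs, and $A\in\{\pm1\}$. We have $\E S^2=n$ and $\E S^4\le3n^2$. H\"older's inequality gives $\E|S|\ge\sqrt{n/3}$, and the Paley--Zygmund inequality shows that the promise has probability at least $1/4$.

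\subsection{Small advantage}

\begin{theorem}\label{thm:sym}
Let $|F|\le1$ and $\E F(S)=0$. If an $r$-message protocol $\pi$ has $\E[AF(S)]\ge\gamma>0$, then an $r$-message protocol $\eta$ with a sign-valued answer satisfies
\[
\IC(\eta)\le\frac{\IC(\pi)}n+3,\qquad
\E[\eta\cdot f]\ge\max\Bigl\{\frac{\gamma^2}{225},\frac\gamma{\sqrt{3n}}\Bigr\}.
\]
\end{theorem}

We use the binomial Stein equation~\cite{Ehm91} in the following form.

\begin{lemma}\label{lem:stein}
There is a $(2/n)$-Lipschitz function $\varphi$ with $|\varphi|\le\sqrt{3/n}$ such that $F(S)=\sum_kz_k\varphi(S-z_k)$.
\end{lemma}
\begin{proof}
For $x\in\{1-n,3-n,\ldots,n-1\}$ put
\[
d(x)=\E[S;S>x]=\tfrac n2\Pr[S_{<n}=x],\qquad\varphi(x)=\E[F(S);S>x]/d(x).
\]
Interpolate $\varphi$ linearly and extend it by constants. Since $d(s\mp1)=\frac{n\pm s}2\Pr[S=s]$ and $\E F(S)=0$, every value $s$ of $S$ satisfies
\begin{equation}\label{eq:stein}
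F(s)=\frac{n+s}2\varphi(s-1)-\frac{n-s}2\varphi(s+1).
\end{equation}
This is the required identity. At the defining points, $|\E[F(S);S>x]|\le\Pr[S>|x|]$ and $d(x)=d(|x|)$. Therefore
\[
|\varphi(x)|\le\frac1{\E[S\mid S>|x|]}\le\min\Bigl\{\frac1{|x|+1},\sqrt{\frac3n}\Bigr\}.
\]
For $|s|<n$ this gives $|s\varphi(s\pm1)|\le1$, and then \eqref{eq:stein} yields $|\varphi(s-1)-\varphi(s+1)|\le4/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Run $\pi_k^*$ for a public uniform $k$, at cost at most $\IC(\pi)/n+2$. By Lemma~\ref{lem:markov}, both
\[
h_k=\E[S_{>k}\mid\F_k]\quad\text{and}\quad u_k=\E[\varphi(S-z_k)\mid\F_k]
\]
are functions of Alice's view $(W_k,S_{<k})$. Lemma~\ref{lem:stein} gives $\sum_k\E[Az_ku_k]\ge\gamma$. If Alice sends a random sign of mean $\sqrt{n/3}\,u_k$ and Bob multiplies it by $A$, the correlation is at least $\gamma/\sqrt{3n}$.

For the other bound, Alice instead sends $h_k$ and $u_k$ by Lemma~\ref{lem:gauss}, each with $t=1/2$. For $a\in\{h_k,u_k\}$, Lemma~\ref{lem:markov} shows that $\tilde a=a-\E[a\mid\F_{k-1}]$. Let $\hat z_k$ be the conditional mean of $z_k$ given $\F_{k-1}$ and the two messages. Put $\alpha_k=\|\hat z_k\|^2$ and $\alpha=\frac1n\sum_k\alpha_k$. Bob outputs the sign of $\hat z_k$, which has correlation $\E|\hat z_k|\ge\alpha_k$ with $z_k$. It remains to prove $\gamma\le15\sqrt\alpha$.

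Let $p_k=\E[z_k\mid\F_{k-1}]$ and $e_k=z_k-p_k$. Then $\|p_k\|^2\le\alpha_k$. For $B\in\{1,A\}$ and $a\in\{h_k,u_k\}$,
\begin{equation}\label{eq:test}
|\E[Be_k\tilde a]|=|\E[Bz_k(\tilde a+\omega)]|=|\E[B\hat z_k(\tilde a+\omega)]|\le\sqrt{2\alpha_k}\,\|\tilde a\|.
\end{equation}

We first bound $P=\sum_kp_k=S-\sum_ke_k$. The Doob increments of $S$ are $e_k+\tilde h_k$. Those of $P$ are therefore $\tilde h_k$, and $\sum_k\|\tilde h_k\|^2\le\|P\|^2$. By \eqref{eq:test} and Cauchy--Schwarz,
\[
n=\|S\|^2=\|P\|^2+2\sum_k\E[e_k\tilde h_k]+\sum_k(1-\|p_k\|^2)
\ge\|P\|^2-2\sqrt{2\alpha n}\,\|P\|+n-\alpha n.
\]
It follows that $\|P\|\le4\sqrt{\alpha n}$.

Next, $u_k$ is within $2/n$ of the martingale $\E[\varphi(S)\mid\F_k]$, whose squared increments have total expectation at most $3/n$. Hence $(\sum_k\|\tilde u_k\|^2)^{1/2}\le(\sqrt3+2)/\sqrt n\le4/\sqrt n$. Splitting $z_k=e_k+p_k$ in Lemma~\ref{lem:stein} now gives
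\begin{align*}
\gamma&\le\sum_k\E[Ae_k\tilde u_k]+\sum_k\E[Ap_k\varphi(S-z_k)]\\
&\le4\sqrt{2\alpha}+\E|P\varphi(S)|+\frac2n\sum_k\|p_k\|
\le(4\sqrt2+4\sqrt3+2)\sqrt\alpha\le15\sqrt\alpha.\qedhere
\end{align*}
\end{proof}

\subsection{Small error}
A protocol with small error makes the lower tail of $AS$ fall off steeply. A conditional quantile in that tail then rarely changes from one coordinate to the next.

\begin{lemma}\label{lem:quantile}
Suppose an $r$-message protocol $\pi$ has $\Pr[AS<-0.01\sqrt n]\le e^{-12L}$ with $L\ge2$. Then an $r$-message protocol for $f$ has cost at most $\IC(\pi)/n+6$ and error at most $8/\sqrt n+256/L$.
\end{lemma}
\begin{proof}
\emph{The protocol.} For $b\in\{\pm1\}$, $x\in n-k+2\mathbb Z$ and a level $u>0$, put
\[
\Gamma_k^b(x)=\Pr[bS_{>k}\le x\mid W_k],\qquad q_k^b(u)=\min\{x:\Gamma_k^b(x)\ge e^{-u}\}.
\]
Let $w_k^b$ be the number of points $x$ with $-\ln\Gamma_k^b(x)\in[L/2,5L/2]$. Put $\lambda_k^b=\min\{1,L/(4w_k^b)\}$. Call $u\in[L,2L]$ \emph{good} for $b$ if it is at distance at least $\lambda_k^b$ from every number $-\ln\Gamma_k^b(x)$. Since $\lambda_k^b\le L/2$, the levels that are not good have measure at most $2\lambda_k^bw_k^b\le L/2$.

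Run $\pi_k$ for a public uniform $k$, with a public list of independent uniform levels in $[L,2L]$. For each $b$, Alice appends the index of the first good level $u$ and the residue $q_k^b(u)\bmod4$. The index has mean at most $2$, and hence entropy at most $2$. The residue has two possible values. The added cost is at most $6$. Bob uses the data for $b=A$ and outputs the sign $\hat z$ with $A\hat z\equiv q_{k-1}^A(u)-q_k^A(u)\pmod4$.

Put $Z=AS$. By Lemma~\ref{lem:markov}, $Q_k(u)=AS_{\le k}+q_k^A(u)$ is the lower $e^{-u}$-quantile of $Z$ given $\F_k$. Bob is correct whenever $Q_k(u)=Q_{k-1}(u)$. From now on we drop the superscript $A$.

\smallskip
\emph{A telescope for quantiles.} We use the quantile loss~\cite{KB78}
\[
\rho_u(x)=x_++(e^u-1)x_-,\qquad x_\pm=\max\{\pm x,0\}.
\]
The convex function $y\mapsto\E[\rho_u(Z-y)\mid\F_k]$ has right derivative $e^u\Pr[Z\le y\mid\F_k]-1$, so it is minimized at $Q_k(u)$. Call its minimum $T_k(u)$, and write its value at $Q_{k-1}(u)$ as $T_k(u)+D_k(u)$. Then $D_k(u)\ge0$, $T_n(u)=0$, and $\E[T_k(u)+D_k(u)\mid\F_{k-1}]=T_{k-1}(u)$.

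Let $\xi=1+\rho_{3L}(Z+0.01\sqrt n)$ and $N_k=\E[\xi\mid\F_k]$. For $u\le3L$ we obtain
\begin{equation}\label{eq:regret}
\E\Bigl[\sum_{j>k}D_j(u)\Bigm|\F_k\Bigr]=T_k(u)\le N_k-1.
\end{equation}
The hypothesis and Cauchy--Schwarz give $\|\xi\|\le1+1.01\sqrt n+e^{3L}(3n^2e^{-12L})^{1/4}\le4\sqrt n$.

\smallskip
\emph{The error at one coordinate.} Condition on $\F_k$. If $w_k\ge1$, then some $x$ satisfies
\[
\Pr[Z\le x\mid\F_k]\ge e^{-5L/2},\qquad\Pr[Z\ge x+2w_k\mid\F_k]\ge1-e^{-L/2}\ge\tfrac12.
\]
For every $y$ it follows that $\E[\rho_{3L}(Z-y)\mid\F_k]\ge\frac12(y-x)_++\frac12(x+2w_k-y)_+\ge w_k$. Thus $w_k\le N_k$, and in all cases $1/\lambda_k\le1+4N_k/L$.

At a good level, the derivative above is at least $e^{\lambda_k}-1$ to the right of $Q_k(u)$ and at most $e^{-\lambda_k}-1$ to its left. All quantiles lie in $n+2\mathbb Z$. Hence $Q_{k-1}(u)\ne Q_k(u)$ forces $D_k(u)\ge2(1-e^{-\lambda_k})\ge\lambda_k$. The selected level is good and has density at most $2/L$. With $\bar D_k=\min\{1,\frac1L\int_L^{2L}D_k(u)\,du\}$, the conditional error is therefore at most
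\[
2\bar D_k/\lambda_k\le2\bar D_k(1+4N_k/L).
\]

\smallskip
\emph{Summation.} Let $\Sigma=\sum_k\bar D_k\le n$. By \eqref{eq:regret}, $\E\Sigma\le4\sqrt n$. As in the energy inequality for increasing processes~\cite{Gar73}, \eqref{eq:regret} also gives
\[
\E\Sigma^2=\sum_k\E\Bigl[\bar D_k\Bigl(\bar D_k+2\sum_{j>k}\bar D_j\Bigr)\Bigr]\le2\sum_k\E[\bar D_kN_k]=2\,\E[\xi\Sigma].
\]
Hence $\|\Sigma\|\le2\|\xi\|$ and $\sum_k\E[\bar D_kN_k]=\E[\xi\Sigma]\le32n$. The $n$ error probabilities sum to at most $8\sqrt n+256n/L$.
\end{proof}

\subsection{The tradeoff and matching examples}
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\tau=0.01\sqrt n$ and $F(s)=\sgn(s)\mathbf1_{|s|\ge\tau}$. Then $\E[AF(S)]\ge\gamma/4$, and Theorem~\ref{thm:sym} gives the first bound. The second is trivial if $\ln(1/\theta)<24$. Otherwise it follows from Lemma~\ref{lem:quantile} with $L=\min\{\frac1{12}\ln(1/\theta),2\sqrt n\}$. Use the better of the two protocols.

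For optimality take $f=\IP_K$. Suppose Alice sends her inputs on $\beta n$ coordinates in expectation, and Bob outputs the sign of the partial sum. The cost is at most $\beta nK$. By Lemma~\ref{lem:ip}, every single-copy protocol of cost $\beta K+O(1)$ has correlation at most $\beta+o(1)$ as $K\to\infty$. It therefore suffices to reach error $\theta$ with $1-\beta=\Omega(1/\log(1/\theta)+1/\sqrt n)$, and also with $\beta=O(\gamma^2+\gamma/\sqrt n)$.

For the first goal, omit $\ell=\lfloor c\max\{\sqrt n,n/\log(1/\theta)\}\rfloor$ coordinates. An error requires the omitted sum to have magnitude at least $\tau$. This is impossible if $\ell<\tau$. Otherwise Hoeffding's inequality bounds the conditional error by $8e^{-\tau^2/(2\ell)}$, which is at most $\theta$ for small $c$.

For the second, reveal an odd number $\ell\le n/2$ of coordinates. For an odd $x\ge1$, Stirling's formula gives
\[
\E F(x+S_{>\ell})=\Pr[\tau-x\le S_{>\ell}<\tau+x]=\Omega\bigl(\min\{1,x/\sqrt n\}\bigr).
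\]
Since $|S_{\le\ell}|\ge\sqrt\ell/2$ with constant probability, $\E[AF(S)]\ge c\sqrt{\ell/n}$. If $\gamma\le c/\sqrt n$, use $\ell=1$ with probability $\gamma\sqrt n/c$ and guess otherwise. For larger $\gamma$, use $\ell=O(\gamma^2n)$, and reveal everything if this exceeds $n/2$.
\end{proof}

\section{Exact majority}\label{sec:maj}
We bias the inputs so that $S$ usually lies in a window of constant width. A constant number of majority queries then determines $S$, and its conditional mode rarely jumps.

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
Assume that $f$ is not constant. Take a protocol for $\MAJ_N\circ f^N$ with error $1/3$ and cost at most $\Lambda$ under every distribution. We show that $\IC_{1/N}(f)=O(1+\Lambda/N)$. By the chain rule, such distribution-free cost bounds add over successive runs. For bounded $N$ it suffices to fix all but one coordinate and amplify, so let $N$ be large and put $n=N-12$.

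Let $S$ be the sum over the first $n$ coordinates. By fixing the other twelve, the players can compute $\sgn(S+j)$ for each even $|j|\le12$. Constantly many runs give a protocol $\pi$ of cost $O(\Lambda)$ whose answer $A$ equals $S$ with probability at least $1-2^{-10}$ on every input with $|S|<12$.

\smallskip
\emph{Three input laws.} Fix a distribution $\mu$. Let $\mu_\pm$ be its conditional laws given $f=\pm1$, chosen arbitrarily on a fiber of mass zero. Put $\bar\mu=(\mu_++\mu_-)/2$, so that $\mu\le2\bar\mu$. Let $\mathbb P$ be the law of a run of $\pi$ on $\bar\mu^n$, and define
\[
d\Q\propto2^{-|S|}\,d\mathbb P,\qquad d\Q_k\propto2^{-|S-z_k|}\,d\mathbb P.
\]
The two weights are within a factor $2$ of each other. Hence $\Q$ and $\Q_k$ are within a factor $4$, and so are their conditional laws given $\F_k$.

Under $\Q_k$, the pair $(X_k,Y_k)$ has law $\bar\mu$ and is independent of the others. The weight depends only on $(S_{<k},X_{>k},Y_{>k})$. Thus the hypotheses of Lemma~\ref{lem:embed}(b) hold, and the players can simulate $\Q_k$ by $\pi_k^*$. Under $\mathbb P$ the even integer $S-z_k$ has mode zero, so $\Q_k[|S-z_k|\ge12]\le2\sum_{j\ge6}4^{-j}\le2^{-10}$. Therefore $\Q_k[A\ne S]\le2^{-9}$.

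\smallskip
\emph{A protocol that may abort.} The $\Q_k$-law of $S-z_k$ given $\F_k$ is a reweighting of its $\mathbb P$-law. By Lemma~\ref{lem:markov}, it is a function of Alice's view $(W_k,S_{<k})$. If it puts mass at least $15/16$ on some $s$, she appends $s\bmod4$. Otherwise she announces an abort. Since $A-z_k$ is $\F_k$-measurable, an abort has $\Q_k$-probability at most $16\,\Q_k[A\ne S]\le1/32$.

Let $\nu_k$ be the $\Q$-law of $S$ given $\F_k$. Bob takes a mode $s'$ of $\nu_{k-1}$ and outputs the sign congruent to $s'-s$ modulo $4$. If Alice does not abort, then $\nu_k(s+z_k)\ge3/4$. If Bob then errs, $s+z_k\ne s'$, so $\nu_{k-1}(s+z_k)\le1/2$. An error thus implies $\|\nu_k-\nu_{k-1}\|_{\ell_2}\ge1/4$. The $\nu_k$ form a $\Q$-martingale in the unit ball of $\ell_2$, and so
\[
\sum_k\E_\Q\|\nu_k-\nu_{k-1}\|_{\ell_2}^2\le1.
\]
The error probabilities therefore sum to at most $16$ under $\Q$, and to at most $64$ under the respective laws $\Q_k$.

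Choose $k$ publicly and uniformly, and run this protocol with real input drawn from $\mu$. On views of probability zero the players act arbitrarily. The abort probability is at most $1/16$ and the error is at most $128/n$. For each $k$, the law of $z$ is at most $8$ times its $\Q$-law, and given $z$ the inputs have law $\prod_i\mu_{z_i}$. By Lemma~\ref{lem:embed}(b), with two more bits for Alice's last symbol, the cost is at most
\[
4+\frac8n\E_\Q\sum_k\iota_k(z)\le\Lambda':=4+O(\Lambda/n),
\]
where $\Lambda'$ does not depend on $\mu$.

\smallskip
\emph{Removing the distribution and the aborts.} We use a minimax argument as in~\cite{Bra15}. Give a protocol $\eta$ the score
\[
16\Pr_\mu[\text{abort}]+\frac n{128}\Pr_\mu[\text{error}]+\frac{\IC_\mu(\eta)}{\Lambda'}.
\]
The score is affine under public mixtures of protocols. It is continuous and concave in $\mu$, which ranges over a compact simplex. Hence the infimum over $\eta$ and the maximum over $\mu$ can be exchanged~\cite{Fan53}. Each $\mu$ admits score at most $3$, so one protocol has score at most $4$ for all $\mu$. On each input it aborts with probability at most $1/4$ and errs with probability at most $512/n$. Its cost is at most $4\Lambda'$ under every distribution.

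Repeat it until a run does not abort, at most $n$ times. The $j$th run is reached with probability at most $4^{1-j}$, and costs at most $4\Lambda'$ conditionally on the earlier transcripts and public coins. The total cost is at most $16\Lambda'/3$ and the error is $O(1/n)$. A majority vote over three executions has error $O(1/n^2)\le1/N$. Thus $\IC_{1/N}(f)\le16\Lambda'$.
\end{proof}

\section*{AI assistance}
The arguments and text of this manuscript were produced by Claude, an AI system.

\appendix
\section{Embedding and information identities}\label{app:embed}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
Let $U$ consist of $X_{>k}$ and Alice's private coins, and let $U'$ consist of $Y_{\le k}$ and Bob's private coins. These are independent given $(R,X_{\le k},Y_{>k})$. Each message is a function of the conditioning variables, the earlier messages, and only one of $U$ and $U'$. Conditioning on it preserves their independence, so $U$ and $U'$ are independent given $W_k$. Finally, $\F_k\subseteq\sigma(W_k,U')$.
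\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
If $U$ and $U'$ are independent given $V$, the chain rule gives $I(M:U\mid V)\le I(M:U\mid V,U')$. Use this to add $Y_{<k}$ to the conditioning in Bob's term and $X_{>k}$ in Alice's term. The result is
\[
\IC(\pi_k)\le I(M:X_k\mid R,X_{<k},Y)+I(M:Y_k\mid R,X,Y_{>k}).
\]
By the chain rule, these bounds sum to $\IC(\pi)$.

For $\pi_k^*$, add $(z_i)_{i\ne k}$ to both conditionings as well. This is allowed because the $k$th pair is independent of the others, and it makes $S_{<k}$ redundant. Conditioning further on the sign $z_k$ lowers each term by at most one bit. This proves the inequality in (b), and the statement about $\sum_k\iota_k$ is the chain rule.

Finally, $z$ is a function of $(X,Y)$. Hence $I(M:X\mid R,Y,z)\le I(M:X\mid R,Y)$, and likewise with the players exchanged. For product inputs this gives $\E\sum_k\iota_k(z)\le\IC(\pi)$, which completes (a).
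\end{proof}

\begin{thebibliography}{BBCR13}
\small
\bibitem[BBCR13]{BBCR13} B.~Barak, M.~Braverman, X.~Chen, and A.~Rao. How to compress interactive communication. \emph{SIAM J. Comput.} 42, 2013.
\bibitem[Bra15]{Bra15} M.~Braverman. Interactive information complexity. \emph{SIAM J. Comput.} 44, 2015.
\bibitem[CZ26]{CZ26} X.~Cai and M.~Zhu. Information complexity of inner product and matrix multiplication via Shannon-to-min-entropy conversion. arXiv:2611.02684, 2026.
\bibitem[Ehm91]{Ehm91} W.~Ehm. Binomial approximation to the Poisson binomial distribution. \emph{Statist. Probab. Lett.} 11, 1991.
\bibitem[Fan53]{Fan53} K.~Fan. Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39, 1953.
\bibitem[Gar73]{Gar73} A.~M. Garsia. \emph{Martingale Inequalities}. Benjamin, 1973.
\bibitem[GM21]{GM21} M.~G\"o\"os and G.~Maystre. A majority lemma for randomised query complexity. In \emph{CCC}, 2021.
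\bibitem[Gor69]{Gor69} M.~I. Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188, 1969.
\bibitem[KB78]{KB78} R.~Koenker and G.~Bassett. Regression quantiles. \emph{Econometrica} 46, 1978.
\bibitem[Saw26a]{Saw26a} P.~Sawettamalya. An optimal gap-majority lemma for bounded-round communication. arXiv:2610.22313, 2026.
\bibitem[Saw26b]{Saw26b} P.~Sawettamalya. Weak composition theorems for randomized communication. arXiv:2611.16192, 2026.
\bibitem[SY26]{SY26} P.~Sawettamalya and H.~Yu. Gap-majority lemmas in communication complexity. In \emph{FOCS}, 2026. arXiv:2607.07396.
\bibitem[She26]{She26} A.~A. Sherstov. Optimal XOR lemmas for information complexity. arXiv:2611.30432, 2026.
\bibitem[Wan26]{Wan26} H.~Wang. Constant-loss round-preserving direct sums for information complexity. arXiv:2610.15377, 2026.
\bibitem[WZ76]{WZ76} A.~D. Wyner and J.~Ziv. The rate-distortion function for source coding with side information at the decoder. \emph{IEEE Trans. Inform. Theory} 22, 1976.
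\bibitem[Yu22]{Yu22} H.~Yu. Strong XOR lemma for communication with bounded rounds. In \emph{FOCS}, 2022.
\end{thebibliography}

\end{document}
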